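\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\cR}{\mathcal R}
\newcommand{\cP}{\mathcal P}
\newcommand{\Reg}{\mathrm{Reg}}
\newcommand{\Leb}{\mathrm{Leb}}

\title{\large\bf A short proof of the mixing and Bernoulli properties for geodesic flows on rank $1$ manifolds without focal points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Liu, Liu and Wang proved that the measure of maximal entropy for the geodesic flow on a compact rank $1$ manifold without focal points is mixing, and that it is Bernoulli on surfaces. We give a short proof of mixing. Its main step fixes two points at infinity and applies the intermediate value theorem to a difference of Gromov products. The same step leads to a direct proof of the Bernoulli property in every dimension.
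\end{abstract}

\section{Introduction}

Geodesic flows in negative curvature are the model examples of hyperbolic dynamics. Much of their ergodic theory survives on rank $1$ manifolds of non-positive curvature, and even on rank $1$ manifolds without focal points, where some positive curvature is allowed. The proofs tend to grow with the generality. We show here that for the mixing of the measure of maximal entropy very little geometry is needed.

Let $M$ be a smooth closed connected Riemannian manifold of dimension at least $2$. Write $\gamma_v$ for the geodesic with initial vector $v\in SM$, and $\phi^tv=\gamma_v'(t)$ for the geodesic flow. The manifold has \textbf{no focal points} if $\frac{d}{dt}\|J(t)\|^2>0$ for all $t>0$, for every non-zero Jacobi field with $J(0)=0$. A vector $v$ has \textbf{rank $1$} if $\gamma_v$ carries no non-zero perpendicular parallel Jacobi field. Such vectors form an open invariant set, and $M$ has rank $1$ if this set is not empty.

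In non-positive curvature, Knieper \cite{Kn} constructed the measure of maximal entropy from the Patterson--Sullivan measure and proved its uniqueness. His theorem was extended as follows.

\begin{theorem}[Liu--Wang--Wu \cite{LWW}]\label{unique}
The geodesic flow of a compact rank $1$ manifold without focal points has exactly one measure of maximal entropy, $\mu=\mu_{\max}$.
\end{theorem}

Babillot \cite{B} proved that Knieper's measure is mixing, using the cross ratio at infinity. Liu, Liu and Wang \cite{LLW} carried her method over to $\mu$, and deduced the Bernoulli property for surfaces from the symbolic approach of Ledrappier, Lima and Sarig \cite{LLS}. Babillot's method has also been used in \cite{Ri,CKW}. A second route, due to Call and Thompson \cite{CT}, goes through equilibrium states of the product flow. In this way Chen, Kao and Park \cite{CKP} showed that $\mu$ is Kolmogorov. From their result and the method of Chernov and Haskell \cite{CH}, Wu \cite{Wu} obtained the Bernoulli property in all dimensions. Thus the theorems below are known, and our contribution lies in their proofs.

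The results are stated in Section \ref{results}. Sections \ref{geometry} and \ref{measure} describe the geometry and the measure, and Section \ref{gromov} contains the main step. Mixing is proved in Section \ref{mix}. The Bernoulli property is proved in Section \ref{bern}, on which nothing earlier depends.

\section{Main results}\label{results}

From now on $M$ is as in Theorem \ref{unique}. Recall that $\mu$ is \textbf{mixing} if $f\circ\phi^t\to0$ weakly in $L^2(\mu)$ as $t\to\infty$, for every $f\in L^2(\mu)$ of mean zero.

\begin{theorem}\label{mixing}
The measure $\mu$ is mixing.
\end{theorem}

We keep two ideas of Babillot \cite{B}. Mixing follows once every function that is invariant under both horospherical foliations is constant (see also Coud\`ene \cite{Co} and \cite{CHT}). Such functions are then ruled out by looking at two crossing geodesics.

We carry out both steps with fewer tools. The first becomes a single orthogonal projection, with no extraction of weak limits and no Banach--Saks theorem. In the second, we freeze two forward endpoints and move only the backward one. This makes it unnecessary to construct the cross ratio on quadrilaterals, prove its continuity, smooth functions along the flow, or produce small periods. Invariance of domain takes the place of Ballmann's lemma on connecting geodesics. Rank $1$ axes and the minimality of the boundary action do not appear in the argument.

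The only functional analysis we need is the following observation, which goes back to Foguel \cite{Fo}.

\begin{lemma}\label{hilbert}
Let $(U_t)_{t\in\R}$ be a group of orthogonal operators on a real Hilbert space, and let $N^\pm=\{f\mid U_tf\to0\text{ weakly as }t\to\pm\infty\}$. Then $N^+=N^-$, and this is a closed subspace.
\end{lemma}

\begin{proof}
Both sets are closed subspaces because $\|U_t\|=1$. Let $f\in N^+$. For each $s$ we have $\langle U_tf,U_sf\rangle=\langle f,U_{s-t}f\rangle\to0$ as $t\to-\infty$. So $\langle U_tf,g\rangle\to0$ for all $g$ in the closed span of the vectors $U_sf$, while $\langle U_tf,g\rangle=0$ for $g$ orthogonal to that span. Hence $f\in N^-$. The other inclusion is symmetric.
\end{proof}

The flow is \textbf{Bernoulli} if $(\phi^1,\mu)$ is isomorphic to a Bernoulli shift.

\begin{theorem}\label{bernoulli}
The geodesic flow is Bernoulli with respect to $\mu$. In particular, this holds on every compact orientable surface of genus greater than one without focal points.
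\end{theorem}

Such a surface has rank $1$: by the Gauss--Bonnet formula it has a point of negative curvature, and every vector at that point has rank $1$.

\section{Geometry of rank $1$ manifolds without focal points}\label{geometry}

Write $M=X/\Gamma$, where $X$ is the universal cover. Let $\pi:SX\to X$ be the projection and $\Reg\subset SX$ the set of rank $1$ vectors. Two rays are asymptotic if they stay a bounded distance apart, and $X(\infty)$ is the set of asymptote classes. The endpoints of $\gamma_v$ are denoted by $v^-,v^+\in X(\infty)$. Put
\[
\delta_{v,w}(t)=d(\gamma_v(t),\gamma_w(t)),\qquad d_1(v,w)=\max_{0\le t\le1}\delta_{v,w}(t).
\]
The metric $d_1$ is $\Gamma$-invariant and induces the usual topologies on $SX$ and $SM$. We use the following classical facts.

\begin{proposition}[O'Sullivan \cite{OS}, Eschenburg \cite{Es}; cf.\ \cite{Wat}]\label{classical}\
\begin{enumerate}
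\item For $x\in X$ and $\xi\in X(\infty)$, exactly one vector $V(x,\xi)\in S_xX$ points to $\xi$. If $v^+=w^+$, then $\delta_{v,w}$ is non-increasing on $\R$.
\item Two geodesics with the same endpoints and different images bound a flat strip. Bounded Jacobi fields are parallel.
\item For any ray $\gamma$ ending at $\xi$, the Busemann function $x\mapsto\lim_{t\to\infty}(d(x,\gamma(t))-t)$ is $C^1$, with gradient $-V(x,\xi)$.
\end{enumerate}
\end{proposition}

Fix a point $p$ on a rank $1$ geodesic, and give $X(\infty)$ the topology of the sphere $S_pX$. By (1), the relation $v^+=w^+$ is closed in $SX\times SX$. Since unit spheres are compact and $V(x,\xi)$ is unique, the maps $v\mapsto v^\pm$ and $V$ are continuous. By (3), the Busemann functions of rays ending at $\xi$ differ by constants. Let $b(\cdot,\xi)$ be the one that vanishes at $p$. Integrating its gradient shows that $b$ is continuous on $X\times X(\infty)$. Define
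\[
s^+(v)=-b(\pi v,v^+),\qquad s^-(v)=b(\pi v,v^-),\qquad H^\pm(v)=(v^\pm,s^\pm(v)).
\]
Then $s^\pm(\phi^tv)=s^\pm(v)+t$. The fibres of $H^+$ and $H^-$ are the \textbf{stable} and \textbf{unstable leaves}. Each family is preserved by the flow and by $\Gamma$.

A flat strip gives a perpendicular parallel Jacobi field along its boundary. So (2) implies:
\begin{equation}\label{inj}
\text{if $v\in\Reg$ and $(w^-,w^+)=(v^-,v^+)$, then $w=\phi^tv$ with $t=s^\pm(w)-s^\pm(v)$.}
\end{equation}
Let $\cR=\{(v^-,v^+)\mid v\in\Reg\}$.

\begin{lemma}\label{coords}
The set $\cR$ is open in $X(\infty)^2$, and $v\mapsto(v^-,v^+,s^-(v))$ is a homeomorphism from $\Reg$ onto $\cR\times\R$.
\end{lemma}

\begin{proof}
The map is continuous, it is injective by \eqref{inj}, and its image is $\cR\times\R$. Both $\Reg$ and $X(\infty)^2\times\R$ are manifolds of dimension $2\dim M-1$. By invariance of domain, the map is open.
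\end{proof}

We write $[\xi,\eta,s]$ for the rank $1$ vector with these coordinates. The \textbf{Gromov product} $\beta(\xi,\eta)=s^+([\xi,\eta,0])$ is a continuous function on $\cR$, and
\begin{equation}\label{leaves}
H^-([\xi,\eta,s])=(\xi,s),\qquad H^+([\xi,\eta,s])=(\eta,\,s+\beta(\xi,\eta)).
\end{equation}

The next lemma is due to Knieper \cite{Kn}, and to \cite{LWW} in the present setting. We include its proof.

\begin{lemma}\label{contract}
If $v\in\Reg$ projects to a forward recurrent vector of $SM$ and $H^+(w)=H^+(v)$, then $\delta_{v,w}(t)\to0$ as $t\to+\infty$. The same holds for $H^-$ with time reversed.
\end{lemma}

\begin{proof}
The function $\delta_{v,w}$ decreases to a limit $\ell$. Choose $t_n\to+\infty$ and $\alpha_n\in\Gamma$ with $\alpha_n\phi^{t_n}v\to v$. A subsequence of the bounded sequence $\alpha_n\phi^{t_n}w$ converges to some $w'$. Then $H^+(w')=H^+(v)$, and $\delta_{v,w'}(t)=\lim\delta_{v,w}(t_n+t)=\ell$ for all $t\in\R$. So $w'=v$ by \eqref{inj}, and $\ell=0$.
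\end{proof}

\section{The measure of maximal entropy}\label{measure}

Let $\tilde\mu$ be the $\Gamma$-invariant lift of $\mu$ to $SX$. All that we need about $\mu$ is the following description, which comes with Theorem \ref{unique}.

\begin{proposition}[Liu--Wang--Wu \cite{LWW}]\label{product}
The measure $\mu$ is ergodic, and $\tilde\mu$ is carried by $\Reg$. There is a finite measure $\nu$ on $X(\infty)$ with full support such that, on $\cR\times\R$,
\[
d\tilde\mu=e^{h\beta(\xi,\eta)}\,d\nu(\xi)\,d\nu(\eta)\,ds .
\]
\end{proposition}

Here $h$ is the topological entropy and $\nu$ is the suitably normalized Patterson--Sullivan measure. We use only that $\tilde\mu$ is equivalent to $\nu\times\nu\times\Leb$ on $\cR\times\R$.

Fix a probability measure $m$ on $SX$ that is equivalent to $\tilde\mu$ and projects to $\mu$. For example, restrict $\tilde\mu$ to the translates of a Borel fundamental domain, and add the restrictions with positive weights of sum $1$. We identify functions and sets on $SM$ with their lifts. Thus $L^2(\mu)$ is a closed subspace of $L^2(m)$.

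Each leaf contains one vector whose geodesic passes through $p$. For the two leaves of $v$, these vectors are
\[
r^\pm v=\phi^{s^\pm(v)}\big(\pm V(p,v^\pm)\big).
\]
Note that $r^\pm v$ is a continuous function of $H^\pm(v)$. Poincar\'e recurrence and Lemma \ref{contract} give
\begin{equation}\label{asym}
d_1(\phi^tv,\phi^tr^\pm v)\to0\quad\text{as }t\to\pm\infty,\qquad\text{for $m$-a.e. }v.
\end{equation}

\section{The Gromov product}\label{gromov}

Let $\eta^*$ be the point opposite to $\eta$ as seen from $p$, so that $V(p,\eta^*)=-V(p,\eta)$.

\begin{lemma}\label{positive}
For $(\xi,\eta)\in\cR$ we have $\beta(\xi,\eta)\ge0$, with equality if and only if $\xi=\eta^*$.
\end{lemma}

\begin{proof}
Let $\gamma$ be the geodesic from $\xi$ to $\eta$. Then $\beta(\xi,\eta)=-b(\gamma(0),\xi)-b(\gamma(0),\eta)$, and so for all $x\in X$
\[
b(x,\xi)+b(x,\eta)+\beta(\xi,\eta)=\lim_{t\to\infty}\big(d(x,\gamma(-t))+d(x,\gamma(t))-2t\big)\ge0 .
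\]
At $x=p$ the left side equals $\beta(\xi,\eta)$. If this is zero, then $p$ is a minimum point, so the gradient $-V(p,\xi)-V(p,\eta)$ vanishes and $\xi=\eta^*$. Conversely, if $\xi=\eta^*$, then $p$ lies on $\gamma$ and the limit at $x=p$ is zero.
\end{proof}

Both theorems rest on the following statement.

\begin{proposition}\label{key}
Let $\psi$ be a real measurable function on $SM$. Suppose that $\psi=F\circ H^+=G\circ H^-$ almost everywhere on $SX$, for some Borel functions $F$ and $G$. Then $\psi$ is constant almost everywhere.
\end{proposition}

\begin{proof}
Composing with $\arctan$, we may assume that $F$ and $G$ are bounded. Since $p$ lies on a rank $1$ geodesic and $\cR$ is open, there is a non-empty connected open set $\Omega\subset X(\infty)$ with $\Omega^*\times\Omega\subset\cR$. By \eqref{leaves} and Fubini's theorem, $\nu$-almost every $\eta\in\Omega$ satisfies
\begin{equation}\label{FG}
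F(\eta,s+\beta(\xi,\eta))=G(\xi,s)\qquad\text{for a.e. }(\xi,s)\in\Omega^*\times\R .
\end{equation}
Such points are dense in $\Omega$, because $\nu$ has full support. Fix two of them, $\eta_1\ne\eta_2$, and put
\[
F_i=F(\eta_i,\cdot),\qquad \tau(\xi)=\beta(\xi,\eta_1)-\beta(\xi,\eta_2).
\]
Eliminating $G$ from \eqref{FG}, we get
\[
F_1(\,\cdot+\tau(\xi))=F_2\quad\text{in }L^1_{\rm loc}(\R)
\]
for $\nu$-almost every $\xi\in\Omega^*$. The left side depends continuously on $\xi$, so the identity holds for every $\xi\in\Omega^*$. By Lemma \ref{positive},
\[
\tau(\eta_1^*)<0<\tau(\eta_2^*).
\]
As $\Omega^*$ is connected, $\tau$ takes all values in an interval around $0$. Hence $F_1$ is invariant under all small translations, and is almost everywhere equal to a constant $\kappa$.

Now \eqref{FG} with $\eta=\eta_1$ gives $G=\kappa$ almost everywhere on $\Omega^*\times\R$. So $\psi=\kappa$ almost everywhere on the flow-invariant open set with coordinates in $\Omega^*\times\Omega\times\R$. The projection of this set to $SM$ has positive measure, and hence full measure by ergodicity.
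\end{proof}

\section{Proof of the mixing property}\label{mix}

\noindent\emph{Proof of Theorem \ref{mixing}.}
Apply Lemma \ref{hilbert} to the operators $U_tf=f\circ\phi^t$ on the real space $L^2(\mu)$, and write $N=N^+=N^-$. It suffices to show that every $\psi\in L^2(\mu)$ orthogonal to $N$ is constant. Indeed, the closed subspace $N$ then contains all functions of mean zero.

Let $g=\psi-E_m(\psi\mid H^+)\in L^2(m)$, and let $\bar g$ be the orthogonal projection of $g$ to $L^2(\mu)$. Take a continuous function $f$ on $SM$. Since $f\circ\phi^t\circ r^+$ is a function of $H^+$, it is orthogonal to $g$. Therefore
\[
\langle U_{-t}\bar g,f\rangle=\int g\cdot f\circ\phi^t\,dm=\int g\cdot\big(f\circ\phi^t-f\circ\phi^t\circ r^+\big)\,dm\longrightarrow0\qquad(t\to+\infty),
\]
by \eqref{asym}, the uniform continuity of $f$, and dominated convergence. Continuous functions are dense in $L^2(\mu)$, so $\bar g\in N$. It follows that
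\[
0=\langle\bar g,\psi\rangle=\int g\psi\,dm=\int g^2\,dm .
\]
Thus $\psi$ is almost everywhere a function of $H^+$. The same computation with $r^-$ and $t\to-\infty$ shows that it is almost everywhere a function of $H^-$. By Proposition \ref{key}, $\psi$ is constant. \qed

\section{The Bernoulli property}\label{bern}

We follow the plan of Ornstein and Weiss \cite{OW}, but thicken one unstable leaf at a time instead of covering $SM$ by boxes. Put $T=\phi^1$. For a finite partition $\cP$ of $SM$, let $\cP(v)$ be the atom containing $v$. Let $\cP_a^b$ be the partition according to the symbols $\cP(T^iv)$, $a\le i\le b$.

For a probability measure $\sigma$ on $SM$ or $SX$, consider the laws of the name $(\cP(T^iv))_{1\le i\le n}$ under $\sigma$ and under $\mu$. Let $D_n(\sigma)$ be their $\bar d$-distance, that is, the least expected proportion of differing symbols in a coupling. Extend $D_n$ to finite measures by homogeneity. By Kantorovich duality, $D_n(\sigma)=\sup_u\int u\,d\sigma$. Here $u$ runs over the functions of the name that have $\mu$-mean zero and are $1$-Lipschitz for the normalized Hamming distance. These functions satisfy $|u|\le1$. Hence, with $\|\cdot\|$ the total variation norm,
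\begin{equation}\label{convex}
D_n\Big(\int\sigma_y\,d\lambda(y)\Big)\le\int D_n(\sigma_y)\,d\lambda(y),\qquad |D_n(\sigma)-D_n(\sigma')|\le\|\sigma-\sigma'\| .
\end{equation}
The partition $\cP$ is \textbf{very weak Bernoulli} if $\sup_{k\ge0}\sum_{A\in\cP_{-k}^0}D_n(\mu|_A)\to0$ as $n\to\infty$. We use two theorems of abstract ergodic theory.
\begin{itemize}
\item (Pinsker, Rokhlin--Sinai \cite{RS}) For a finite partition $\cP$, the past and future tail $\sigma$-algebras of the process $(\cP(T^iv))_{i\in\mathbb Z}$ agree modulo null sets.
\item (Ornstein \cite{Or}; cf.\ \cite{OW}) If an increasing sequence of finite very weak Bernoulli partitions generates the $\sigma$-algebra, then $T$ is Bernoulli.
\end{itemize}

\begin{lemma}\label{exp}
For $m$-almost every $v$, the convergence in \eqref{asym} is exponentially fast.
\end{lemma}

\begin{proof}
We treat $t\to+\infty$; the other case is symmetric. Fix $z\in\Reg$ in the support of $\tilde\mu$. We claim that for some integer $k\ge2$,
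\begin{equation}\label{drop}
\delta_{v,w}(k)\le(1-\tfrac1k)\,\delta_{v,w}(-k)\quad\text{whenever $H^+(v)=H^+(w)$ and $d_1(v,z),\,d_1(w,z)<\tfrac1k$.}
\end{equation}
Otherwise there are counterexamples $v_k\ne w_k$, both tending to $z$. By monotonicity, $\delta_{v_k,w_k}(t)/\delta_{v_k,w_k}(0)\to1$ for every $t$. In a chart at $z$, pass to a subsequence along which $(w_k-v_k)/|w_k-v_k|$ converges. The limit defines a non-zero Jacobi field $J$ along $\gamma_z$, with
\[
\|J(t)\|=\lim_k\frac{\delta_{v_k,w_k}(t)}{|w_k-v_k|}.
\]
So $\|J\|$ is constant, and $J$ is parallel. The function $b(\cdot,v_k^+)$ has equal values at $\pi v_k$ and $\pi w_k$. The mean value theorem and the continuity of $V$ therefore give $J(0)\perp z$. This contradicts $z\in\Reg$ and proves the claim.

By the ergodic theorem, for almost every $v$ the times $t>0$ with $d_1(\phi^tv,\Gamma z)<\frac1{2k}$ have positive density. So they include a sequence with $t_{j+1}\ge t_j+2k$ and $t_j=O(j)$. By \eqref{asym}, for all large $j$ we can apply \eqref{drop} to a $\Gamma$-translate of the pair $(\phi^{t_j}v,\phi^{t_j}r^+v)$. Thus the non-increasing function $\delta_{v,r^+v}$ loses at least a factor $1-\frac1k$ on each of these intervals $[t_j-k,t_j+k]$.
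\end{proof}

Let $\partial_\varepsilon\cP$ be the set of points of $SM$ at distance less than $\varepsilon$ from an atom other than their own. For each $v\in SM$, the monotone function $a\mapsto\mu(B(v,a))$ is differentiable at almost every radius. Choose a countable basis of balls with such radii. The partitions generated by the first $j$ balls, $j\ge1$, increase and generate the Borel $\sigma$-algebra, and each satisfies $\mu(\partial_\varepsilon\cP)=O(\varepsilon)$. It suffices to prove that each of them is very weak Bernoulli, so we fix one and call it $\cP$.

By the Borel--Cantelli lemma, almost every $v$ satisfies $T^iv\notin\partial_{1/i^2}\cP$ for all large $|i|$. With Lemma \ref{exp} this gives, for $m$-almost every $v$,
\begin{equation}\label{names}
\cP(T^iv)=\cP(T^ir^\pm v)\qquad\text{when $\pm i$ is large enough.}
\end{equation}

\begin{lemma}\label{ac}
If $\sigma\ll m$ is a probability measure, then $D_n(\sigma)\to0$.
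\end{lemma}

\begin{proof}
By \eqref{names}, the indicator of a set in the future tail is almost everywhere a function of $H^+$. The set agrees up to measure zero with a set in the past tail, so its indicator is also a function of $H^-$. By Proposition \ref{key}, the tail is trivial.

Let $f$ be the density with respect to $\mu$ of the projection of $\sigma$. Let $f_L$ be its conditional expectation given the symbols at times $i>L$. The reverse martingale theorem gives $\|f_L-1\|_{L^1}\to0$. Coupling only the symbols at times $i>L$, we obtain $D_n(\sigma)\le L/n+\|f_L-1\|_{L^1}$. Let $n\to\infty$ and then $L\to\infty$.
\end{proof}

\begin{lemma}\label{leaf}
Fix $(\xi,s)$, and let $\rho\ll\nu$ be a probability measure on $\{\eta\mid(\xi,\eta)\in\cR\}$. If $\sigma$ is the image of $\rho$ under $\eta\mapsto[\xi,\eta,s]$, then $D_n(\sigma)\to0$.
\end{lemma}

\begin{proof}
By \eqref{convex} and inner regularity, we may assume that $\rho$ is carried by a compact set $C$ with $\{\xi\}\times C\subset\cR$. Let $\varepsilon>0$. By Lemma \ref{coords}, $(\xi,s)$ has a relatively compact open neighborhood $O$ such that, for all $(\xi',s')\in O$ and $\eta\in C$, the vector $[\xi',\eta,s']$ exists and is within $\varepsilon$ of $[\xi,\eta,s]$. The two vectors have the same forward endpoint, so they stay within $\varepsilon$ at all positive times.

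Choose $\eta$ according to $\rho$ and, independently, $(\xi',s')\in O$ according to the normalized restriction of $\nu\times\Leb$. This couples $\sigma$ with the law $\sigma'\ll m$ of $v'=[\xi',\eta,s']$. The $i$-th symbols can differ only if $T^iv'\in\partial_\varepsilon\cP$. Hence
\[
D_n(\sigma)\le D_n(\sigma')+\frac1n\sum_{i=1}^n\sigma'(T^{-i}\partial_\varepsilon\cP)\longrightarrow\mu(\partial_\varepsilon\cP),
\]
by Lemma \ref{ac} and Theorem \ref{mixing}. Now let $\varepsilon\to0$.
\end{proof}

\noindent\emph{Proof of Theorem \ref{bernoulli}.}
Let $m_v$ be the conditional measure of $m$ on the fibre of $H^-$ through $v$. By Proposition \ref{product} and Fubini's theorem, almost every $m_v$ has the form considered in Lemma \ref{leaf}. So $I_n=\int D_n(m_v)\,dm(v)\to0$ by dominated convergence.

Let $\varepsilon_L$ be the $m$-measure of the set of $v$ such that $\cP(T^iv)\ne\cP(T^ir^-v)$ for some $i\le-L$. By \eqref{names}, $\varepsilon_L\to0$. For an atom $A$ of $\cP_{-L-k}^{-L}$, put $A'=\{v\mid r^-v\in A\}$. The sets $A'$ partition $SX$ into unions of fibres of $H^-$, and $\sum_A m(A\triangle A')\le2\varepsilon_L$. Thus \eqref{convex} gives
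\[
\sum_{A\in\cP_{-L-k}^{-L}}D_n(\mu|_A)\le2\varepsilon_L+\sum_{A}D_n(m|_{A'})\le2\varepsilon_L+I_n .
\]
Shift time by $L$, and count the $L$ symbols in the gap as errors. We obtain
\[
\sup_{k\ge0}\sum_{A\in\cP_{-k}^{0}}D_{n+L}(\mu|_A)\le\frac Ln+2\varepsilon_L+I_n .
\]
Letting $n\to\infty$ and then $L\to\infty$ shows that $\cP$ is very weak Bernoulli. \qed

\end{document}
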